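\documentclass{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{mathtools,enumitem,amssymb,mathrsfs}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand*{\R}{\mathbb{R}}
\newcommand*{\Kscr}{\mathscr{K}}
\newcommand*{\Hscr}{\mathscr{H}}
\newcommand*{\Pscr}{\mathscr{P}}
\newcommand*{\Vcal}{\mathcal{V}}
\newcommand*{\Fcal}{\mathcal{F}}
\newcommand*{\leb}{\mathfrak{m}}
\newcommand*{\del}{\partial}
\newcommand{\dee}{\mathop{}\!\mathrm{d}}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}
\DeclareMathOperator{\Lip}{Lip}
\newcommand{\arxiv}[1]{\href{https://arxiv.org/abs/#1}{arXiv:#1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{res}{Result}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
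\allowdisplaybreaks

\title[A direct proof of stickiness for the Euler-alignment gradient flow]{A direct proof that the gradient flow of the 1D pressureless Euler-alignment system is sticky}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Galtung's theorem that the sticky dynamics of the one-dimensional pressureless Euler-alignment system is an \(L^2\)-gradient flow, for data with finite second moment and finite kinetic energy.
Stickiness is obtained without particle approximation, from one identity which is read first backward and then forward in time.

The projection formulas, the semigroup property and the sticky particle limit follow as consequences.
We also recover the distributional and entropy solutions without \(BV\)-calculus, and the classification of clusters from a two-sided bound on the primitive of the natural velocity.
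\end{abstract}

\maketitle

\section{Introduction}
This paper concerns the pressureless Euler-alignment system on the line,
\begin{subequations}\label{eq:EA}
\begin{align}
  \del_t\rho_t+\del_x(\rho_tv_t)&=0,\\
  \del_t(\rho_tv_t)+\del_x(\rho_tv_t^2)&=\rho_t(\phi\ast(\rho_tv_t))-\rho_tv_t(\phi\ast\rho_t),\label{eq:EA:mom}
\end{align}
\end{subequations}
which is the hydrodynamic counterpart of the Cucker--Smale model \cite{CS}.
The density \(\rho_t\) lies in \(\Pscr_2(\R)\), the probability measures with finite second moment, and the velocity \(v_t\) lies in \(L^2(\R,\rho_t)\).
The communication protocol \(\phi\ge0\) is even, locally integrable and nonincreasing on \((0,\infty)\).
It may be unbounded at the origin, and nothing more is assumed about its tail.
Mass can then concentrate in finite time, and a solution is called sticky if concentrated mass never separates again.

\subsection{First-order reductions}
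The primitive \(\Phi(x)\coloneqq\int_0^x\phi(y)\dee y\) is continuous, odd and nondecreasing, and it is concave and subadditive on \([0,\infty)\).
For \(x,y\in\R\) and \(r,\delta>0\) it satisfies
\begin{equation}\label{eq:Phi}
  \abs{\Phi(x)-\Phi(y)}\le2\Phi\bigl(\tfrac12\abs{x-y}\bigr),\qquad r\phi(r)\le\Phi(r)\le\Phi(\delta)\Bigl(1+\frac r\delta\Bigr).
\end{equation}
The first bound holds because, among intervals of a given length, the centered one gives the largest integral of \(\phi\).
The other two follow from concavity.

Formally, the \emph{natural velocity} \(v_t+\Phi\ast\rho_t\) is transported by \eqref{eq:EA}, which makes the system first order; see \cite{HPZ} for particles.
Leslie and Tan \cite{LT1} used this to pass to the balance law
\begin{equation}\label{eq:blaw}
  \del_tM_t+\del_xA(M_t)=(\Phi\ast\rho_t)\,\del_xM_t,\qquad M_t(x)=\rho_t((-\infty,x]),
\end{equation}
whose flux \(A\) is fixed by the data.
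For compactly supported densities and bounded velocities they proved well-posedness of entropy solutions, and in \cite{LT2} they classified the clusters.

\subsection{The purpose of this paper}
We first recall how stickiness has been proved so far.

\subsubsection{Earlier proofs}
For \(\phi\equiv0\), Brenier and Grenier \cite{BG} described the sticky dynamics by a conservation law, and Natile and Savar\'e \cite{NS} by a gradient flow in the cone of nondecreasing functions.
Brenier, Gangbo, Savar\'e and Westdickenberg \cite{BGSW} added forces that depend on the density.
Galtung \cite{G} found the gradient flow structure of \eqref{eq:EA}, and the four results below are due to him.

In all these works stickiness is inherited from particles.
In \cite{G} one constructs the particle dynamics, shows by induction over the collisions that it solves the gradient flow, and passes to the limit.
The recent extensions \cite{AL,LT3} of the balance law approach also rely on sticky particles.
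Cavalletti, Sedjro and Westdickenberg \cite{CSW} avoid particles for the Euler and Euler--Poisson systems by differentiating an explicit projection formula.
For \eqref{eq:EA} the corresponding formula involves the whole past of the solution, and in \cite{G} it is a consequence of stickiness.

\subsubsection{Aim and main results}
Our aim is to prove stickiness first, directly from the gradient flow, and to deduce the statements about particles afterwards.
We use the following notions of solution.

\begin{dfn}\label{dfn:sol}
The pair \((\rho_t,v_t)\) is a \emph{distributional solution} of \eqref{eq:EA} with data \((\bar\rho,\bar v)\) if \(\rho_t\to\bar\rho\) in \(\Pscr_2(\R)\) and \(v_t\rho_t\to\bar v\bar\rho\) against bounded continuous functions as \(t\to0+\), and if for all \(\varphi\in C_c^\infty((0,\infty)\times\R)\), with \(D\varphi\coloneqq\del_t\varphi+v_t\del_x\varphi\),
\begin{subequations}\label{eq:weak}
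\begin{align}
  \int_0^\infty\!\!\int_\R D\varphi\dee\rho_t\dee t&=0,\label{eq:weak:den}\\
  \int_0^\infty\!\!\int_\R v_t\,D\varphi\dee\rho_t\dee t&=\frac12\int_0^\infty\!\!\iint_{x\ne y}\phi(x-y)\bigl(v_t(x)-v_t(y)\bigr)\bigl(\varphi(t,x)-\varphi(t,y)\bigr)\dee\rho_t(x)\dee\rho_t(y)\dee t.\label{eq:weak:mom}
\end{align}
\end{subequations}
Its distribution function \(M_t\) is an \emph{entropy solution} of \eqref{eq:blaw} if, for every convex Lipschitz \(\eta\colon[0,1]\to\R\) and \(q'=\eta'A'\), we have in distributions
\begin{equation}\label{eq:entropy}
  \del_t\eta(M_t)+\del_xq(M_t)\le(\Phi\ast\rho_t)\,\del_x\eta(M_t).
\end{equation}
\end{dfn}

For bounded \(\phi\), \eqref{eq:weak:mom} is the usual weak form of \eqref{eq:EA:mom}, symmetrized in \(x\) and \(y\).
For unbounded \(\phi\), the two terms on the right of \eqref{eq:EA:mom} need not be finite separately, and the symmetrized form is the customary way to read them together, cf.\ \cite{FP}.

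Section \ref{s:part} explains the idea for particles, and Section \ref{s:aux} collects the tools.
Section \ref{s:Lag} contains the proof of stickiness.
We treat the Eulerian equations in Section \ref{s:other} and the clusters in Section \ref{s:cluster}.
Informally, we prove the following.

\begin{res}[Lagrangian solution]
The data determine a unique \(L^2\)-gradient flow in the cone of nondecreasing functions.
\end{res}
This is Theorem \ref{thm:Lag}, corresponding to \cite[Theorem 4.6]{G}.
As there, existence comes from Br\'ezis' theorem on convex functionals.
Apart from textbook facts, this is the only outside result that our proofs use.

\begin{res}[Stickiness and particles]
The flow is globally sticky, obeys projection formulas and a semigroup law, and is the limit of sticky Cucker--Smale dynamics.
\end{res}
See Theorem \ref{thm:sticky}, Corollary \ref{cor:proj} and Theorem \ref{thm:part}, and compare \cite[Propositions 4.11 and 4.15, Theorem 4.16, Corollary 4.17]{G}.
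The main simplification lies here.
We show that the variance of the positions within a cluster cannot grow once the cluster has formed.
No induction over collisions and no tangent cones are needed.
The quantitative velocity estimate of Savar\'e \cite{S}, which \cite{G} quotes as a tool, is neither used nor reproved.

\begin{res}[Eulerian solutions]
The flow yields a distributional solution of \eqref{eq:EA} and an entropy solution of \eqref{eq:blaw}.
\end{res}
Theorems \ref{thm:EA} and \ref{thm:entropy} correspond to \cite[Theorems 5.1 and 5.3]{G}.
We compute along trajectories, so the \(BV\) chain rule is not needed.

\begin{res}[Clustering]
The clusters can be read off from \(A\) and its lower convex envelope.
\end{res}
Theorem \ref{thm:cluster} corresponds to \cite[Theorem 6.2]{G}.
One borderline case of that statement needs a correction, see Remark \ref{rem:border}.

\section{Motivation from particles}\label{s:part}
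Take masses \(m_i>0\) with sum one, positions \(\bar x_1<\dots<\bar x_N\) and velocities \(\bar v_i\).
Between collisions, the Cucker--Smale equations say that \(\psi_i\coloneqq\dot x_i+\sum_jm_j\Phi(x_i-x_j)\) keeps its value, which initially is \(\bar\psi_i\coloneqq\bar v_i+\sum_jm_j\Phi(\bar x_i-\bar x_j)\).
Colliding particles merge and conserve momentum.
The sum in \(\psi_i\) is continuous in time and has the same value for all of them, so a collision averages their \(\psi_i\).
Thus the \emph{sticky particle dynamics} consists of continuous trajectories which stay together once they meet and satisfy
\begin{equation}\label{eq:part}
  \frac{\dee^+x_i}{\dee t}=\frac{\sum_{j\in J_i(t)}m_j\bar\psi_j}{\sum_{j\in J_i(t)}m_j}-\sum_{j=1}^Nm_j\Phi(x_i-x_j),\qquad J_i(t)\coloneqq\{j\colon x_j(t)=x_i(t)\}.
\end{equation}
There is at most one such evolution, since \(\Phi\) is locally Lipschitz away from the origin and there are at most \(N-1\) collisions.

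Consider two particles that meet.
The left one must have been at least as fast as the right one.
At contact they feel the same alignment term, so the left one has at least as large a natural velocity.
Afterwards nothing pulls them apart, because the natural velocities press them together and \(\Phi\) is nondecreasing.
These two observations become the two steps in the proof of Theorem \ref{thm:sticky}.

\section{Auxiliary results}\label{s:aux}

\subsection{The cone of nondecreasing functions}
Let \(\leb\) be Lebesgue measure on \(\Omega\coloneqq(0,1)\), and write \(\ip{\cdot}{\cdot}\) and \(\norm{\cdot}\) for the inner product and norm of \(L^2=L^2(\Omega)\).
Let \(\Kscr\subset L^2\) be the closed convex cone of nondecreasing functions, taken right-continuous.
The map \(X\mapsto\rho=X_\#\leb\) is an isometry from \(\Kscr\) onto \(\Pscr_2(\R)\) with the Wasserstein metric, see, e.g., \cite{NS}.

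A \emph{cluster} of \(X\in\Kscr\) is a maximal nonempty open interval on which \(X\) is constant, and \(\Omega_X\) is the union of the clusters.
Let \(\Hscr_X\subset L^2\) be the closed subspace of functions that are constant on each cluster.
The orthogonal projection \(E_X\) onto \(\Hscr_X\) replaces a function by its mean on each cluster and leaves it unchanged elsewhere.
The normal cone at \(X\) is
\[
  N_X\Kscr\coloneqq\{\xi\in L^2\colon\ip{\xi}{Y-X}\le0\text{ for all }Y\in\Kscr\}.
\]
The next lemma is known in various forms \cite{NS,BGSW,CSW}.
We take the variations \(X\pm g\circ X\) from \cite{CSW}.

\begin{lem}\label{lem:cone}
Let \(X\in\Kscr\) and \(\rho=X_\#\leb\).
\begin{enumerate}[label={\upshape(\alph*)}]
  \item \(\Hscr_X=\{g\circ X\colon g\in L^2(\R,\rho)\}\), and the elements with Lipschitz \(g\) are dense.
  \item If \(Y,Z\in\Kscr\), then \(E_XY\in\Kscr\) and \(\ip{Y-E_XY}{Z}\ge0\).
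  \item \(\xi\in N_X\Kscr\) if and only if \(E_X\xi=0\) and \(\ip{\xi}{Y}\le0\) for all \(Y\in\Kscr\).
\end{enumerate}
\end{lem}
\begin{proof}
(a) Let \(M\) be the distribution function of \(\rho\).
Outside the closures of the countably many clusters we have \(M(X(m))=m\).
Hence \(U\in\Hscr_X\) equals \(g\circ X\) a.e., where \(g=U\circ M\) away from the atoms of \(\rho\), and at an atom \(g\) is the value of \(U\) on the corresponding cluster.
The converse inclusion is clear.
Finally, \(g\mapsto g\circ X\) is an isometry, and Lipschitz functions are dense in \(L^2(\R,\rho)\).

(b) Averaging over disjoint intervals preserves monotonicity.
Each cluster \(I\) contributes
\[
  \frac1{2\abs I}\iint_{I\times I}\bigl(Y(m)-Y(\omega)\bigr)\bigl(Z(m)-Z(\omega)\bigr)\dee m\dee\omega\ge0
\]
to the inner product, and the rest of \(\Omega\) contributes nothing.

(c) Let \(\xi\in N_X\Kscr\).
Testing with \(X+Y\in\Kscr\) gives \(\ip\xi Y\le0\).
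If \(\Lip(g)\le1\), then \(X\pm g\circ X\in\Kscr\), so \(\ip{\xi}{g\circ X}=0\), and \(E_X\xi=0\) by (a).
For the converse, note that \(X\in\Hscr_X\).
\end{proof}

\subsection{Gradient flows of convex functionals}
We quote \cite[Exemple 2.3.4 and Th\'eor\`eme 3.1]{B}.

\begin{thm}[Br\'ezis]\label{thm:Brezis}
Let \(\Fcal\) be a proper, convex and lower semicontinuous functional on a Hilbert space, and suppose \(\del\Fcal(\bar X)\ne\emptyset\).
There is a Lipschitz curve \((X_t)_{t\ge0}\) with \(X_0=\bar X\) which has a right derivative \(V_t\) at every \(t\ge0\), such that \(-V_t\) is the element of least norm in \(\del\Fcal(X_t)\).
Moreover, \(V_t\) is right-continuous and \(\norm{V_t}\) is nonincreasing.
\end{thm}

\section{The Lagrangian solution and its stickiness}\label{s:Lag}

\subsection{The functional and its gradient flow}
For \(X\in L^2\) write \(\Delta X(m,\omega)\coloneqq X(m)-X(\omega)\) and
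\[
  F(X)\coloneqq\int_\Omega\Phi(\Delta X(\cdot,\omega))\dee\omega=(\Phi\ast\rho)\circ X,\qquad\rho=X_\#\leb.
\]
Since \(\Phi\) is odd,
\begin{equation}\label{eq:sym}
  \ip{F(X)}{Z}=\frac12\iint_{\Omega^2}\Phi(\Delta X)\,\Delta Z\qquad\text{for all }Z\in L^2.
\end{equation}

\begin{lem}\label{lem:F}
For \(X,Y\in L^2\) we have \(\norm{F(X)-F(Y)}\le4\Phi(\norm{X-Y})\).
If \(X\in\Kscr\), then \(F(X)\in\Kscr\cap\Hscr_X\).
\end{lem}
\begin{proof}
Let \(Z=X-Y\) and \(\delta=\norm Z>0\).
By \eqref{eq:Phi}, \(\abs{\Phi(\Delta X)-\Phi(\Delta Y)}\le\Phi(\delta)(2+\abs{\Delta Z}/\delta)\), which has norm at most \(4\Phi(\delta)\) in \(L^2(\Omega^2)\).
The second claim holds because \(\Phi\ast\rho\) is nondecreasing.
\end{proof}

Fix data \(\bar X\in\Kscr\) and \(\bar V\in L^2\), and put \(\bar\Psi\coloneqq\bar V+F(\bar X)\).
Following \cite{G}, let
\[
  \Vcal(X)\coloneqq\frac12\iint_{\Omega^2}W(\Delta X)-\ip{\bar\Psi}{X},\qquad W(x)\coloneqq\int_0^x\Phi(y)\dee y.
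\]
As \(W\) is convex with at most quadratic growth, \(\Vcal\) is convex and finite.
By \eqref{eq:sym} and Lemma \ref{lem:F} it is \(C^1\), with gradient \(F-\bar\Psi\).
Let \(\bar\Vcal\) equal \(\Vcal\) on \(\Kscr\) and \(+\infty\) elsewhere.
Differentiating along segments in \(\Kscr\) gives \(\del\bar\Vcal(X)=F(X)-\bar\Psi+N_X\Kscr\) for \(X\in\Kscr\).

\begin{thm}[Lagrangian solution]\label{thm:Lag}
There is exactly one locally absolutely continuous curve \(X_t\in\Kscr\) with \(X_0=\bar X\) and \(-\dot X_t\in\del\bar\Vcal(X_t)\) for a.e.\ \(t>0\).
It has the properties in Theorem \ref{thm:Brezis}, and \(\norm{V_t}\le\norm{\bar V}\).
With \(\Psi_t\coloneqq V_t+F(X_t)\),
\begin{equation}\label{eq:DI}
  \xi_t\coloneqq\bar\Psi-\Psi_t\in N_{X_t}\Kscr\qquad\text{for all }t\ge0.
\end{equation}
Any two such solutions satisfy
\begin{equation}\label{eq:stab}
  \norm{X^1_t-X^2_t}\le\norm{\bar X^1-\bar X^2}+t\norm{\bar\Psi^1-\bar\Psi^2}.
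\end{equation}
\end{thm}
\begin{proof}
We have \(-\bar V\in\del\bar\Vcal(\bar X)\), so Theorem \ref{thm:Brezis} gives a solution with these properties.
Both \(F\) and \(X\mapsto N_X\Kscr\) are monotone operators.
Hence \(\frac12\frac{\dee}{\dee t}\norm{X_t^1-X_t^2}^2\le\ip{\bar\Psi^1-\bar\Psi^2}{X_t^1-X_t^2}\), which gives \eqref{eq:stab} and uniqueness.
\end{proof}

From now on we abbreviate \(\Omega_{X_t}\), \(\Hscr_{X_t}\), \(E_{X_t}\) to \(\Omega_t\), \(\Hscr_t\), \(E_t\), and we put \(\rho_t\coloneqq X_{t\#}\leb\).
Data coming from \((\bar\rho,\bar v)\) have \(\bar V=\bar v\circ\bar X\in\Hscr_0\).

\subsection{Stickiness}

\begin{thm}[Stickiness]\label{thm:sticky}
Let \(s>0\), or let \(s=0\) and \(\bar V\in\Hscr_0\).
Then \(X_t\in\Hscr_s\) for all \(t\ge s\).
Consequently \(\Omega_s\subset\Omega_t\) and \(\Hscr_t\subset\Hscr_s\).
\end{thm}
\begin{proof}
Let \(Q\coloneqq\mathrm{Id}-E_s\), so that \(QX_s=QF(X_s)=0\).
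Since \(V_t=\bar\Psi-F(X_t)-\xi_t\), for every \(t\ge0\) and \(Y\in\Kscr\) we have
\begin{equation}\label{eq:key}
  \ip{QV_t}{Y}=\ip{Q\bar\Psi}{Y}-\ip{QF(X_t)}{Y}-\ip{\xi_t}{Y}+\ip{\xi_t}{E_sY}.
\end{equation}

\emph{Step 1: backward in time.}
We claim that
\begin{equation}\label{eq:Oleinik}
  \ip{Q\bar\Psi}{Y}\le0\qquad\text{for all }Y\in\Kscr.
\end{equation}
If \(s=0\), then \(Q\bar\Psi=0\).
So let \(s>0\), fix \(Y\), and let \(t\to s\) in \eqref{eq:key}.
The second term on the right tends to zero because \(F\) is continuous, and \(-\ip{\xi_t}{Y}\ge0\) by Lemma \ref{lem:cone}(c).
The last term also tends to zero.
Indeed, \(\xi_t\) stays bounded, and for Lipschitz \(g\),
\[
  \ip{\xi_t}{g\circ X_s}=\ip{\xi_t}{g\circ X_s-g\circ X_t}\to0,
\]
while such functions \(g\circ X_s\) are dense in \(\Hscr_s\).

Suppose \(\ip{Q\bar\Psi}{Y}>0\).
Then the Lipschitz function \(f(t)\coloneqq\ip{QX_t}{Y}\) has positive right derivative near \(s\).
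As \(f(s)=0\), it is negative just before \(s\).
But \(f\ge0\) by Lemma \ref{lem:cone}(b), and this contradiction proves \eqref{eq:Oleinik}.

\emph{Step 2: forward in time.}
Take \(Y=X_t\) in \eqref{eq:key}.
The left-hand side becomes the right derivative of \(\frac12\norm{QX_t}^2\), and each of the four terms on the right is nonpositive:
\begin{itemize}
  \item the first by \eqref{eq:Oleinik};
  \item the second by Lemma \ref{lem:cone}(b), since \(F(X_t)\in\Kscr\);
  \item the third is zero, since \(X_t\in\Hscr_t\) and \(E_t\xi_t=0\);
  \item the fourth by Lemma \ref{lem:cone}(c), since \(E_sX_t\in\Kscr\).
\end{itemize}
So \(\norm{QX_t}\) is nonincreasing.
It vanishes at \(t=s\), and hence for all \(t\ge s\).
\end{proof}

\begin{rem}
Inequality \eqref{eq:Oleinik} is the barycentric lemma of \cite{BG,LT1}, or Ole\u{\i}nik's condition, whose link with the normal cone is the key observation of \cite{CG}.
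The use of earlier times to constrain the velocity on a cluster also appears, at times of differentiability, in \cite{BGSW,CSW}.
Step 2 is in the spirit of the classical criterion for a convex set to be invariant under a gradient flow \cite[Chapitre IV]{B}.
\end{rem}

\begin{cor}[Projection formulas]\label{cor:proj}
Let \(s\) be as in Theorem \ref{thm:sticky}, and let \(t\ge s\).
\begin{enumerate}[label={\upshape(\alph*)}]
  \item There is a unique \(v_t\in L^2(\R,\rho_t)\) with \(V_t=v_t\circ X_t\), and \(\Psi_t=E_t\bar\Psi=E_t\Psi_s\).
  In particular, \(V_0=\bar V\) if \(\bar V\in\Hscr_0\).
  \item We have \(\Psi_s-\Psi_t\in N_{X_t}\Kscr\) and, with \(\mathrm P_\Kscr\) the metric projection onto \(\Kscr\),
  \[
    X_t=\mathrm P_\Kscr\Bigl(X_s+(t-s)\Psi_s-\int_s^tF(X_r)\dee r\Bigr).
  \]
  \item The curve \(r\mapsto X_{s+r}\) is the Lagrangian solution with data \((X_s,V_s)\).
  \item \(\Vcal(X_s)-\Vcal(X_t)=\int_s^t\norm{V_r}^2\dee r\).
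\end{enumerate}
\end{cor}
\begin{proof}
The difference quotients \((X_{t+h}-X_t)/h\), \(h>0\), lie in \(\Hscr_t\).
Hence so do \(V_t\) and \(\Psi_t\).
Now (a) follows from Lemma \ref{lem:cone}(a), \(E_t\xi_t=0\) and \(E_tE_s=E_t\).

Let \(s\le r\le t\).
By (a), \(\Psi_s-\Psi_r=E_s\xi_r\), and this function is annihilated by \(E_t\).
Also \(\ip{E_s\xi_r}{Y}=\ip{\xi_r}{E_sY}\le0\) for \(Y\in\Kscr\).
So \(\Psi_s-\Psi_r\in N_{X_t}\Kscr\) by Lemma \ref{lem:cone}(c).
The case \(r=t\) gives the first part of (b), and then (c) by uniqueness.
Integration in \(r\) gives
\[
  X_s+(t-s)\Psi_s-\int_s^tF(X_r)\dee r-X_t\in N_{X_t}\Kscr,
\]
which is the variational characterization of the projection.
Finally, the right derivative of \(\Vcal(X_r)\) is \(-\ip{V_r+\xi_r}{V_r}=-\norm{V_r}^2\), which gives (d).
\end{proof}

\subsection{Sticky particle solutions}
Given particles as in Section \ref{s:part}, split \(\Omega\) into consecutive intervals of lengths \(m_i\), with indicator functions \(\chi_i\).
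We call \(\bar X=\sum_i\bar x_i\chi_i\), \(\bar V=\sum_i\bar v_i\chi_i\) \emph{particle data}.
They are dense in \(\Kscr\times L^2\): average \(\bar X(m)+m/n\) and \(\bar V\) over consecutive intervals of length \(1/n\).

\begin{thm}[Particle approximation]\label{thm:part}
For particle data, the Lagrangian solution is \(\sum_ix_i(t)\chi_i\), where the \(x_i\) follow the sticky particle dynamics.
Moreover, if \((\bar X^n,\bar V^n)\to(\bar X,\bar V)\) in \(\Kscr\times L^2\), then the Lagrangian solutions converge as follows.
\begin{enumerate}[label={\upshape(\alph*)}]
  \item \(X^n_t\to X_t\) in \(L^2\), uniformly on compact time intervals.
  \item For \(t>0\), every weak accumulation point \(V'\) of \(V^n_t\) satisfies \(E_tV'=V_t\).
  \item \(V_t^n\to V_t\) and \(\Psi^n_t\to\Psi_t\) in \(L^2\) at every \(t>0\) where \(\norm{V_t}\) is continuous, that is, outside a countable set.
  \item \(V^n\to V\) in \(L^2(0,T;L^2)\) for every \(T>0\).
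\end{enumerate}
\end{thm}
\begin{proof}
For particle data, \(\Hscr_0\) is the span of the \(\chi_i\).
By Theorem \ref{thm:sticky}, \(X_t=\sum_ix_i(t)\chi_i\), and particles that meet stay together.
The identity \(V_t=E_t\bar\Psi-F(X_t)\) is exactly \eqref{eq:part}.

Lemma \ref{lem:F} gives \(\bar\Psi^n\to\bar\Psi\), so (a) follows from \eqref{eq:stab}.
The \(V_t^n\) are uniformly bounded.
If \(V^n_t\rightharpoonup V'\) along a subsequence, we pass to the limit in \(\ip{\xi^n_t}{Y-X^n_t}\le0\) and find \(\bar\Psi-F(X_t)-V'\in N_{X_t}\Kscr\).
Applying \(E_t\) gives (b), and hence \(\ip{V^n_t}{V_t}\to\norm{V_t}^2\).
Let \(\Vcal^n\) be the functional built from \(\bar\Psi^n\).
For \(0<s<t\), Corollary \ref{cor:proj}(d) and the monotonicity of the speeds give
\[
  (t-s)\norm{V^n_t}^2\le\Vcal^n(X^n_s)-\Vcal^n(X^n_t)\longrightarrow\Vcal(X_s)-\Vcal(X_t)\le(t-s)\norm{V_s}^2.
\]
Therefore \(\limsup_n\norm{V^n_t-V_t}^2\le\norm{V_s}^2-\norm{V_t}^2\).
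Letting \(s\uparrow t\) proves (c), and (d) follows by dominated convergence.
\end{proof}

If the \(\bar V^n\) are particle velocities and \(\bar V\in\Hscr_0\), then (b) and (c) also hold at \(t=0\), because \(V_0^n=\bar V^n\) and \(V_0=\bar V\).

\section{From the gradient flow to Eulerian solutions}\label{s:other}
Let \(\bar\rho\in\Pscr_2(\R)\) and \(\bar v\in L^2(\R,\bar\rho)\).
Take \(\bar X\in\Kscr\) with \(\bar X_\#\leb=\bar\rho\), and \(\bar V=\bar v\circ\bar X\).
In this section we use a jointly measurable version of the solution with \(X_t(m)=\bar X(m)+\int_0^tV_r(m)\dee r\).
Thus almost every trajectory \(t\mapsto X_t(m)\) is locally absolutely continuous.

\subsection{The Euler-alignment system}

\begin{thm}\label{thm:EA}
The pair \((\rho_t,v_t)\) is a distributional solution of \eqref{eq:EA} with data \((\bar\rho,\bar v)\).
The maps \((\bar\rho,\bar v)\mapsto(\rho_t,v_t)\) form a semigroup, whose orbits are right-continuous for the \(L^2\times L^2\) distance between the pairs \((X,V)\).
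\end{thm}
\begin{proof}
The semigroup law is Corollary \ref{cor:proj}(c).
The orbits are right-continuous because \(X_t\) and \(V_t\) are.
Since \(V_0=\bar V\) and \(\int gv_t\dee\rho_t=\ip{g\circ X_t}{V_t}\) for bounded continuous \(g\), the data are attained.

Let \(\varphi\) be a test function and \(Z_t\coloneqq\varphi(t,X_t)\).
Then \(\dot Z_t=(D\varphi)(t,X_t)\in\Hscr_t\) and \(\int_0^\infty\dot Z_t\dee t=0\).
Integration over \(\Omega\) gives \eqref{eq:weak:den}.
Since \(\xi_t\perp\Hscr_t\), the left-hand side of \eqref{eq:weak:mom} is, by \eqref{eq:sym},
\[
  \int_0^\infty\ip{\dot Z_t}{V_t}\dee t=\int_0^\infty\ip{\dot Z_t}{\bar\Psi-F(X_t)}\dee t=-\frac12\int_0^\infty\!\!\iint_{\Omega^2}\Delta\dot Z_t\,\Phi(\Delta X_t)\dee t.
\]
It remains to integrate by parts in time.
The primitive \(\Phi_k\) of \(\phi_k\coloneqq\min\{\phi,k\}\) is Lipschitz, so for a.e.\ \((m,\omega)\),
\[
  -\int_0^\infty\Delta\dot Z_t\,\Phi_k(\Delta X_t)\dee t=\int_0^\infty\Delta Z_t\,\phi_k(\Delta X_t)\,\Delta V_t\dee t.
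\]
We have \(\abs{\Phi_k}\le\abs\Phi\) and, by \eqref{eq:Phi}, \(\abs{\Delta Z_t}\,\phi_k(\Delta X_t)\le\Lip(\varphi)\,\Phi(\abs{\Delta X_t})\).
The functions \(\Phi(\Delta X_t)\), \(\Delta\dot Z_t\) and \(\Delta V_t\) are bounded in \(L^2(\Omega^2)\), locally uniformly in \(t\).
We may therefore integrate over \(\Omega^2\) and let \(k\to\infty\) by dominated convergence.
Since \(\Delta Z_t=0\) wherever \(\Delta X_t=0\), the result is \eqref{eq:weak:mom}, with an absolutely convergent right-hand side.
\end{proof}

\subsection{The balance law}
The flux is \(A(m)\coloneqq\int_0^m\bar\Psi(\omega)\dee\omega\).
We use the level set representation of \(M_t\), in the manner of Brenier \cite{Br}.

\begin{thm}\label{thm:entropy}
The distribution function \(M_t\) of \(\rho_t\) is an entropy solution of \eqref{eq:blaw}, and \(\norm{M_t-M_0}_{L^1(\R)}\to0\) as \(t\to0+\).
\end{thm}
\begin{proof}
The set \(\{X_t\le x\}\) is an interval with endpoints \(0\) and \(M_t(x)\).
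So for any absolutely continuous \(H\) on \([0,1]\),
\[
  H(M_t(x))=H(0)+\int_\Omega H'(m)\,\mathbf 1_{\{X_t(m)\le x\}}\dee m.
\]
Along an absolutely continuous trajectory, the indicator has distributional derivatives \(\delta_{X_t(m)}\) in \(x\) and \(-V_t(m)\delta_{X_t(m)}\) in \(t\).
By Fubini's theorem,
\[
  \del_t\eta(M_t)=-X_{t\#}(\eta'V_t\leb),\qquad\del_xq(M_t)=X_{t\#}(\eta'\bar\Psi\leb),\qquad\del_x\eta(M_t)=X_{t\#}(\eta'\leb).
\]
Hence the left side of \eqref{eq:entropy} minus the right side, tested with \(\varphi\ge0\), equals
\[
  \int_0^\infty\ip{\xi_t}{\eta'\varphi(t,X_t)}\dee t.
\]
Put \(C\coloneqq\norm{\eta'}_\infty\Lip(\varphi)\).
As \(\eta'\) is nondecreasing and \(\varphi\ge0\), the function \(\eta'\varphi(t,X_t)+CX_t\) is nondecreasing.
Since \(\ip{\xi_t}{X_t}=0\), the integrand is nonpositive by Lemma \ref{lem:cone}(c).
This proves \eqref{eq:entropy}, and the choices \(\eta(m)=\pm m\) give \eqref{eq:blaw}.
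Finally, \(\norm{M_t-M_0}_{L^1(\R)}=\norm{X_t-\bar X}_{L^1(\Omega)}\to0\).
\end{proof}

\section{Cluster formation}\label{s:cluster}
We keep the assumption \(\bar V\in\Hscr_0\) and return to right-continuous representatives.
Let \(A^{**}\) be the lower convex envelope of \(A\) on \([0,1]\), and let \(\Psi^*\) be its right derivative.
By \cite[Theorem 3.1]{NS}, \(\Psi^*=\mathrm P_\Kscr\bar\Psi\); this is needed only to match the notation of \cite{G}.
Call \(k\) a \emph{contact point} if \(A(k)=A^{**}(k)\).
The points \(0\) and \(1\) are contact points, and \(A^{**}\) is affine on each component of \(\Sigma_-\coloneqq\{A>A^{**}\}\).

As in \cite{LT2,G}, let \(\Sigma_0\) be the union of the intervals \([a,b)\) on which \(A=A^{**}\) is affine, and let
\[
  \Sigma_+\coloneqq\{m\in\Omega\colon\Psi^*(m')>\Psi^*(m)\text{ for all }m'>m\}.
\]
For \(m\notin\Sigma_+\), let \(L(m)\) be the largest interval \([a,b)\cap\Omega\) containing \(m\) on which \(\Psi^*\) is constant.
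A \emph{finite-time cluster at \(m\)} is a cluster \((a,b)\) of some \(X_t\) with \(a\le m<b\).
An \emph{infinite-time cluster at \(m\)} is a maximal interval \([a,b)\cap\Omega\) containing \(m\) on which the oscillation of \(X_t\) tends to zero as \(t\to\infty\).

\subsection{Two estimates}
Let \(A_t(m)\coloneqq\int_0^m\Psi_t(\omega)\dee\omega\), so that \(A_0=A\).
Since \(\Psi_t=E_t\bar\Psi\), the function \(A_t\) equals \(A\) outside \(\Omega_t\), and on each cluster it is the chord of \(A\).
Chords of \(A\) lie above \(A^{**}\).
Moreover \(\ip{\xi_t}{-\mathbf 1_{(0,m)}}\le0\), because \(-\mathbf 1_{(0,m)}\in\Kscr\).
Therefore
\begin{equation}\label{eq:sandwich}
  A^{**}\le A_t\le A\qquad\text{for all }t\ge0.
\end{equation}
Write \([f]_I\) for the mean of \(f\) over an interval \(I\).
If \(k\) is a contact point, then \(A_t(k)=A^{**}(k)\), so for \(a<k<b\),
\begin{equation}\label{eq:contact}
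  [\Psi_t]_{(a,k)}\le[\Psi^*]_{(a,k)},\qquad[\Psi_t]_{(k,b)}\ge[\Psi^*]_{(k,b)}.
\end{equation}
If a cluster of \(X_t\) contains a contact point, then \(A^{**}=A_t\) is affine on that cluster.
Indeed, \(A_t-A^{**}\) is concave and nonnegative there, and it vanishes at an interior point.

The second estimate compares centers of mass, as in \cite{LT2,G}.
For an interval \(I\) to the left of an interval \(J\), the \emph{gap} \(\ell(t)\coloneqq[X_t]_J-[X_t]_I\ge0\) is Lipschitz, and its right derivative is
\begin{equation}\label{eq:gap}
  \ell'=[\Psi_t]_J-[\Psi_t]_I-R,\qquad0\le R\coloneqq[F(X_t)]_J-[F(X_t)]_I\le2\Phi(\ell/2).
\end{equation}
The upper bound on \(R\) follows from \eqref{eq:Phi} and Jensen's inequality.
For adjacent intervals \(I=(a,k)\) and \(J=(k,b)\), the gap vanishes exactly when \(X_t\) is constant on \((a,b)\).

\subsection{Classification of the clusters}

\begin{thm}\label{thm:cluster}
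Suppose \(\Psi^*(m')<\Psi^*(m'')\).
There are \(\sigma,\delta>0\) and \(c\ge0\), with \(c>0\) unless \(\bar X(m')=\bar X(m'')\), such that
\begin{equation}\label{eq:sep}
  X_t(m'')-X_t(m')\ge\min\{c+\sigma t,\delta\}\qquad\text{for all }t\ge0.
\end{equation}
In addition, the following hold for \(m\in\Omega\).
\begin{enumerate}[label={\upshape\Roman*.}]
  \item If \(m\in\Sigma_+\), there is neither a finite-time nor an infinite-time cluster at \(m\).
  \item If \(m\in\Sigma_-\), then \(m\in\Omega_t\) for all large \(t\).
  \item
  \begin{enumerate}[label={\upshape(\roman*)}]
    \item If \(\int_0^1\dee x/\Phi(x)=\infty\), which includes \(\phi\equiv0\), then each cluster of each \(X_t\) either lies in a component of \(\Sigma_-\) or is a cluster of \(\bar X\) contained in \(\Sigma_0\).
    \item If \(\phi\not\equiv0\), \(m\notin\Sigma_+\) and \(\bar X\) is bounded on \(L(m)\), then \(L(m)\) is the infinite-time cluster at \(m\).
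    \item If in {\upshape(ii)} also \(\int_0^1\dee x/\Phi(x)<\infty\), then the interior of \(L(m)\) is a cluster of \(X_t\) for all large \(t\).
  \end{enumerate}
\end{enumerate}
\end{thm}
\begin{proof}
Let \(k\in(m',m'']\) be the smallest point with \(\Psi^*(k)=\Psi^*(m'')\).
The envelope is not affine near \(k\), so \(k\) is a contact point and \(k\notin\Omega_0\).
Put \(2\sigma\coloneqq\Psi^*(k)-[\Psi^*]_{(m',k)}>0\), and choose \(\delta>0\) with \(2\Phi(\delta/2)\le\sigma\).
For \(b>m''\), consider the gap between \((m',k)\) and \((k,b)\).
By \eqref{eq:contact} and \eqref{eq:gap}, \(\ell'\ge\sigma\) whenever \(\ell\le\delta\).
Hence
\[
  X_t(b)-X_t(m')\ge\ell(t)\ge\min\{\ell(0)+\sigma t,\delta\}.
\]
Letting \(b\downarrow m''\) gives \eqref{eq:sep}, with \(c\) the limit of \(\ell(0)\).
If \(k<m''\), then \(c>0\) because \(k\notin\Omega_0\).
If \(k=m''\), then \(c=\bar X(m'')-[\bar X]_{(m',m'')}\), which is positive unless \(\bar X(m')=\bar X(m'')\).

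\emph{Case I.}
By \eqref{eq:sep}, \(\liminf_{t\to\infty}(X_t(m')-X_t(m))>0\) for every \(m'>m\).
This excludes an infinite-time cluster at \(m\), and by stickiness also a finite-time one.

\emph{Case II.}
Let \((a,b)\) be the component of \(\Sigma_-\) containing \(m\), and consider the gap between \((a,m)\) and \((m,b)\).
At \(a\) and \(b\) we have \(A_t=A^{**}\), and \(A^{**}\) is affine in between.
As long as \(m\notin\Omega_t\) we have \(A_t(m)=A(m)\), so \eqref{eq:gap} gives
\[
  \ell'\le-\bigl(A(m)-A^{**}(m)\bigr)\Bigl(\frac1{m-a}+\frac1{b-m}\Bigr)\eqqcolon-\gamma<0.
\]
Since \(\ell\ge0\) and the sets \(\Omega_t\) increase, \(m\in\Omega_t\) for all \(t>\ell(0)/\gamma\).

\emph{Case III}(i).
Let \((a,b)\) be a cluster of \(X_T\) which is not contained in \(\Sigma_-\), and let \(k\) be any contact point in it.
By \eqref{eq:contact} and \eqref{eq:gap}, the gap between \((a,k)\) and \((k,b)\) satisfies \(\ell'\ge-2\Phi(\ell/2)\).
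As \(\ell(T)=0\), Osgood's criterion forces \(\ell(0)=0\).
Thus \(\bar X\) is constant on \((a,b)\), and by stickiness \((a,b)\) is a cluster of \(\bar X\).
It contains a contact point, so \(A^{**}=A_0=A\) is affine on it.

\emph{Case III}(ii) \emph{and} (iii).
The endpoints \(a<b\) of \(L(m)\) are contact points.
Take \(I=(a,a+\varepsilon)\) and \(J=(b-\varepsilon,b)\), so that \([\Psi_t]_J\le\Psi^*(m)\le[\Psi_t]_I\) by \eqref{eq:contact}.
For \(m_1<m_2\) and \(X\in\Kscr\),
\[
  F(X)(m_2)-F(X)(m_1)=\int_\Omega\bigl[\Phi(X(m_2)-X(\omega))+\Phi(X(\omega)-X(m_1))\bigr]\dee\omega.
\]
The integrand is nonnegative, and by subadditivity it is at least \(\Phi(X(m_2)-X(m_1))\) for \(\omega\in(m_1,m_2)\).
Hence
\[
  \ell'\le-R\le-(b-a-2\varepsilon)\,\Phi\bigl(X_t(b-\varepsilon)-X_t(a+\varepsilon)\bigr).
\]
Integrate in time and let \(\varepsilon\downarrow0\).
By monotone convergence, the oscillation \(d(t)\coloneqq X_t(b-)-X_t(a+)\) satisfies
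\[
  d(t)+(b-a)\int_s^t\Phi(d(r))\dee r\le d(s)\le d(0)<\infty\qquad\text{for }0\le s\le t.
\]
So \(d\) is nonincreasing, and it tends to zero because \(\Phi>0\) on \((0,\infty)\).
By \eqref{eq:sep}, no larger interval \([a',b')\cap\Omega\) has this property, which proves (ii).

For (iii), let \(G(s)\coloneqq(b-a)\int_s^\infty\Phi(d(r))\dee r\).
Then \(G\le d\), so \(G'\le-(b-a)\Phi(G)\) a.e.
Thus \(G\), and with it \(d\), vanishes after the time \((b-a)^{-1}\int_0^{d(0)}\dee x/\Phi(x)\).
\end{proof}

\begin{rem}\label{rem:border}
In \cite[Theorem 6.2]{G} the separation is stated with a positive lower bound for all \(t\ge0\).
This is what \eqref{eq:sep} gives whenever \(\bar X(m')<\bar X(m'')\).
In the remaining case no such bound can hold at \(t=0\), and that case does occur: take \(\bar X(m)=\max\{m-\frac12,0\}\), \(\bar\Psi=\mathbf 1_{[1/2,1)}\), \(m'=\frac14\) and \(m''=\frac12\).
\end{rem}

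\end{document}
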